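\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\gS}{\mathfrak S}
\newcommand{\te}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Cp}{\operatorname{Cap}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title[Asymptotics of magnetic resonances]{Optimal bound and asymptotics of resonances near the embedded eigenvalues of a magnetic Schr\"odinger operator}
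\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $H=H_0+V$, where $H_0$ is the 3D Schr\"odinger operator with constant magnetic field and a longitudinal potential, and $V$ is short range and analytic at infinity along the field. Let $E=2bq+\lambda$ be an eigenvalue of infinite multiplicity of $H_0$. Khochman bounded the number of resonances in a ring $r<|z-E|<2r$ by $|\ln r|$ times the counting function of a Toeplitz operator. Under the same hypotheses, we remove the logarithm and count all the resonances in $r<|z-E|<r_0$. The resulting bound has the optimal order. For a class of potentials containing all those of definite sign, we then compare the resonances one by one with the Toeplitz eigenvalues, with no smallness or genericity condition, and we prove that their relative widths are summable. For compactly supported potentials, this gives a three-term counting formula involving a logarithmic capacity. We also obtain a Breit--Wigner formula whose remainder is holomorphic across $E$.
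\end{abstract}

\maketitle

\noindent{\it Mathematics classification}: 35P25, 35J10, 47A56, 81Q10.

\section{Introduction}

In a constant magnetic field, the infinite degeneracy of the Landau levels allows resonances to accumulate at a finite energy. Bony, Bruneau and Raikov \cite{BBR1} studied this phenomenon at the thresholds $2bq$. Astaburuaga, Briet, Bruneau, Fern\'andez and Raikov \cite{ABBFR} added a potential $v_0(x_3)$ with a bound state of energy $\lambda$, which creates embedded eigenvalues $2bq+\lambda$ of infinite multiplicity. They described the resonances for small axisymmetric perturbations, and the singularities of the spectral shift function (SSF) for perturbations of definite sign. For general perturbations of this model, Khochman \cite{Kh} defined the resonances by analytic distortion and proved
\begin{equation}\label{old}
\#\{z\in{\rm Res}(H);\ r<|z-2bq-\lambda|<2r\}=O\big(n_+(r,\nu p_qWp_q)\,|\ln r|\big),
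\end{equation}
together with a Breit--Wigner approximation (see also \cite{BKR}). Here $n_+(r,\cdot)$ counts the eigenvalues larger than $r$, $p_q$ projects onto the $q$th Landau level, and $W$ is the supremum of $\langle x_3\rangle^{\delta_\parallel}|V|$ over the real and complex values of $x_3$.

Later, Bony, Bruneau and Raikov \cite{BBR2} considered the points where an operator $I-A(z)/z$ is not invertible, for $A$ holomorphic and compact. They assume that $A(0)$ is selfadjoint and that $I-A'(0)\Pi_0$ is invertible, where $\Pi_0$ projects onto $\ker A(0)$. They obtain $\im z=o(|z|)$ and, when the spectrum of $A(0)$ is regularly distributed, the leading term of the counting function. They also show that their assumptions cannot be dropped in the abstract setting. At the Landau levels, this covers potentials of definite sign which decay exponentially in $x_3$, for coupling constants outside a discrete set; see \cite{BBR3} for a survey and \cite{Sa,BS} for other operators. The present model is mentioned in \cite{BBR2} as a possible application, but we know of no improvement of \eqref{old}. One obstacle is that $V$ may decay slowly in $x_3$. A distortion is then needed, and it destroys the selfadjointness of $A(0)$.

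Our first goal is the optimal form of \eqref{old}, for all the potentials of \cite{Kh}. Our second goal is an asymptotic result which goes beyond the type of conclusion reached in \cite{BBR2}: it holds for every coupling constant, allows some changes of sign, and locates the individual resonances. For discrete eigenvalues such precision comes from the min-max principle (Raikov--Warzel \cite{RW}, Filonov--Pushnitski \cite{FP}), which is not available for resonances.

The results are stated in Section \ref{s2}. In Section \ref{s3}, we reduce the problem to one Landau level, with an effective operator controlled by the real values of $V$ alone. The upper bound is proved in Section \ref{s4}, the asymptotics in Section \ref{s5}, and the Breit--Wigner formula in Section \ref{s6}.

\section{Assumptions and results}\label{s2}

We work in the setting of \cite{Kh}. For $b>0$ and $x=(X_\perp,x_3)\in\R^2\times\R$, let $H_0=H_{0,\perp}\otimes I+I\otimes H_{0,\parallel}$ and $H=H_0+V$, where
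$$H_{0,\perp}=\Big(i\partial_{x_1}-\frac{bx_2}2\Big)^2+\Big(i\partial_{x_2}+\frac{bx_1}2\Big)^2-b,\qquad H_{0,\parallel}=-\partial_{x_3}^2+v_0(x_3).$$
The potentials $v_0$ and $V$ are real and measurable, and $V$ is not zero almost everywhere. Both extend holomorphically in $x_3$ to a sector $C_{\epsilon,0}=\{|\im\zeta|\le\epsilon|\re\zeta|,\ |\re\zeta|\ge R_0\}$, and for $x_3\in\R\cup C_{\epsilon,0}$,
\begin{equation}\label{decay}
v_0=O(\langle x_3\rangle^{-\delta_0}),\quad V=O(\langle X_\perp\rangle^{-\delta_\perp}\langle x_3\rangle^{-\delta_\parallel}),\qquad\delta_0>1,\ \delta_\parallel>1,\ \delta_\perp>2.
\end{equation}
We assume that $\inf\sigma(H_{0,\parallel})>-2b$ and that $H_{0,\parallel}$ has an eigenvalue $\lambda<0$, with real normalized eigenfunction $\psi$. We fix $q\in\N=\{0,1,\dots\}$ and put $E=2bq+\lambda$. This eigenvalue of $H_0$ is embedded if $q\ge1$. Let $p_q$ be the orthogonal projection onto $\cH_q=\ker(H_{0,\perp}-2bq)$.

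Take a smooth real function $g$ with $|g(t)|\le|t|$, equal to $0$ on $[-R_1,R_1]$ for some $R_1>R_0$, and equal to $t$ for large $|t|$. Put $\phi_\te(t)=t+\te g(t)$. Conjugation by $f\mapsto(\phi_\te')^{1/2}f\circ\phi_\te$, acting in $x_3$, turns $H$ into $H_\te=H_{0,\te}+V_\te$. We use the following facts from \cite{Hu} and \cite[Sections 2--4]{Kh}. For small complex $\te$, the family $H_\te$ is analytic of type A, $H_\te^*=H_{\bar\te}$, and $V_\te$ is relatively compact. If $\im\te>0$, the spectrum of $H_{0,\te}$ lies in $\{\im z\le0\}$, and $E$ is an isolated point of it, with Riesz projection
$$P_\te=p_q\otimes\langle\cdot,\psi_{\bar\te}\rangle\psi_\te,\qquad\psi_\te=(\phi_\te')^{1/2}\psi\circ\phi_\te .$$
The resonances near $E$ are the discrete eigenvalues of $H_\te$, with their algebraic multiplicities. They are the zeros of the continuation of $\det_2(I+V(H_0-z)^{-1})$ from $\{\im z>0\}$, so they depend neither on $\te$ nor on $g$.

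Fix a small $r_0>0$ such that no resonance lies on $|z-E|=r_0$. Let $z_1,z_2,\dots$ be the resonances in $0<|z-E|<r_0$, repeated with multiplicity and ordered so that $|z_k-E|$ is non-increasing. Put
$$N(r)=\#\{k;\ |z_k-E|>r\}.$$
Our results involve the Toeplitz operators $T=p_qwp_q$ and $T_*=p_qw_*p_q$ on $\cH_q$, where
$$w(X_\perp)=\int_\R V(X_\perp,x_3)\psi(x_3)^2dx_3,\qquad w_*(X_\perp)=\int_\R|V(X_\perp,x_3)|\psi(x_3)^2dx_3.$$
By \cite[Theorem 2.6]{Ra} and \eqref{decay},
\begin{equation}\label{raikov}
n_+(r,T_*)=O(r^{-p}),\qquad p:=2/\delta_\perp<1.
\end{equation}

\begin{thm}\label{T1}{\bf[Upper bound]}
For every $\ep>0$ there is $\nu>0$ such that
\begin{equation}\label{upper}
N(r)\le(2+\ep)\,n_+(r,\nu T_*),\qquad0<r<r_0.
\end{equation}
In particular $N(r)=O(r^{-p})$. Conversely, if $\liminf_{r\to0}r^pn_+(r,|T|)>0$, then $\liminf_{r\to0}r^pN(r)>0$.
\end{thm}

No sign condition is imposed here. Since $w_*\le W$, the bound \eqref{upper} implies \eqref{old} without the factor $|\ln r|$. For compactly supported $V$ it gives $N(r)=O(|\ln r|/\ln|\ln r|)$ by \cite{RW}, whereas summing \eqref{old} over dyadic rings gives $O(|\ln r|^3/\ln|\ln r|)$.

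For the asymptotics, we assume one of the two conditions
$$({\bf P}_\pm)\qquad\text{for some $c>0$, the operator $\pm T-cT_*$ has finitely many negative eigenvalues.}$$
Clearly $({\bf P}_\pm)$ holds if $\pm V\ge0$, and more generally if $\pm w\ge cw_*$. The last inequality may even fail on a compact set, provided that this set is surrounded by a region where $w_*$ is bounded from below (Lemma \ref{sign}). Let $\mu_1\ge\mu_2\ge\dots$ be the positive eigenvalues of $\pm T$.

\begin{thm}\label{T2}{\bf[Asymptotics]}
Assume $({\bf P}_\pm)$. Then the sequences $(z_k)$ and $(\mu_k)$ are infinite, and the following hold.
\begin{itemize}
\item[(i)] There are $d\in\N$, real numbers $a_k$ and complex numbers $\ep_k$ such that, for $k>d$,
$$z_k=E\pm a_k(1+\ep_k),\qquad\mu_{k+d}\le a_k\le\mu_{k-d},\qquad\sum|\ep_k|^2<\infty.$$
\item[(ii)] The relative widths are summable: $\displaystyle\sum_k\frac{|\im z_k|}{|z_k-E|}<\infty$.
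\item[(iii)] Let $V\ge0$. For all real $\varkappa\ne0$ outside a set with no finite accumulation point, there is $m\in\Z$ such that the resonances of $H_0+\varkappa V$ satisfy, for large $k$,
$$z_k=E+\varkappa\mu_{k+m}(1+\ep_k),\qquad\sum|\ep_k|^2<\infty.$$
\end{itemize}
\end{thm}

\begin{cor}\label{C1}
Assume $({\bf P}_\pm)$. For every $\ep\in(0,1)$ and all sufficiently small $r$,
\begin{equation}\label{count}
n_+((1+\ep)r,\pm T)-d\le N(r)\le n_+((1-\ep)r,\pm T)+d.
\end{equation}
Suppose also that $w_*$ vanishes outside a compact set $\mathcal O$ with Lipschitz boundary, and that $\inf_{\mathcal O}w_*>0$. Let $\Cp(\mathcal O)$ be the logarithmic capacity of $\mathcal O$. Then
\begin{equation}\label{cap}
\lim_{k\to\infty}\big(k!\,|z_k-E|\big)^{1/k}=\frac b2\Cp(\mathcal O)^2,
\end{equation}
and, with $\ell=|\ln r|\to\infty$,
\begin{equation}\label{three}
N(r)=\frac\ell{\ln\ell}+\frac{\ell\ln\ln\ell}{(\ln\ell)^2}+\frac\ell{(\ln\ell)^2}\Big(1+\ln\Big(\frac b2\Cp(\mathcal O)^2\Big)+o(1)\Big).
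\end{equation}
\end{cor}

By \eqref{count}, the bound \eqref{upper} is attained, up to the constants $2+\ep$ and $\nu$, for every $V$ of definite sign. Formula \eqref{count} also transfers to $N(r)$ the asymptotics of \cite{Ra,RW} for symbols with power-like or exponential decay. An expansion of the type \eqref{three} appears in Bruneau--Raikov \cite{BR} for the SSF of obstacle problems. When $({\bf P}_\pm)$ fails, we do not obtain an asymptotic formula for $N(r)$.

Our last result concerns the SSF $\xi$, whose derivative is the distribution $f\mapsto-\tr(f(H)-f(H_0))$.

\begin{thm}\label{T3}{\bf[Breit--Wigner formula]}
There is a function $h$, holomorphic in the whole disc $|z-E|<r_0$, such that for real $\mu$ with $0<|\mu-E|<r_0$,
\begin{equation}\label{BW}
\xi'(\mu)=\frac1\pi\im h(\mu)-\sum_{\im z_k\neq0}\frac{|\im z_k|}{\pi|\mu-z_k|^2}-\sum_{z_k\in\R}\delta(\mu-z_k).
\end{equation}
Let $\Omega\subset\subset\C\setminus\{0\}$ be open and let $I\subset\Omega\cap\R$ be a compact interval. Uniformly for $\mu\in E+rI$, the resonances outside $E+r\Omega$ contribute $O(r^{-1-p})$ to \eqref{BW} as $r\to0$. Under $({\bf P}_\pm)$, they contribute $o(r^{-1})$.
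\end{thm}

The corresponding remainder in \cite[Theorem 2.2]{Kh} is $O(r^{-1-p}|\ln r|)$.

\section{Reduction to one Landau level}\label{s3}

In this section, we factorize the Feshbach--Schur operator of $H_\te$ through $T_*^{1/2}$. We write $z=E+\eta$ and $\eta_k=z_k-E$. The trace class and the Hilbert--Schmidt class are denoted by $\gS_1$ and $\gS_2$. By the diamagnetic inequality \cite{AHS},
\begin{equation}\label{HS}
f(H_0+i)^{-1}\in\gS_2\qquad\text{for }f\in L^2(\R^3).
\end{equation}

Let $\cF$ be a holomorphic Fredholm family on a connected open set, invertible at some point. Its \emph{characteristic values} are the points $\eta$ where it is not invertible. The multiplicity of $\eta$ is the dimension of the space of finite sums $f(\zeta)=\sum_{j\ge1}u_j(\zeta-\eta)^{-j}$ such that $\cF f$ is holomorphic at $\eta$. It does not change if $\cF$ is multiplied by invertible holomorphic families, or if an invertible direct summand is added. Hence it is preserved by taking Schur complements. By the local normal form of Gohberg--Sigal \cite{GS}, it is the algebraic multiplicity when $\cF(\eta)=Z-\eta$, and the order of the zero of $\det\cF$ when $\cF-I$ is holomorphic in $\gS_1$.

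We first control the complex values of $V$ by $w_*$. It is essential that $w_*$ appears to the first power.

\begin{lem}\label{key}
Let $0<\delta<1$. There are $R_1,\tau_0,c,C>0$ such that, for all $X_\perp$ and all real $t,s$ with $|t|\ge R_1$ and $|s|\le\tau_0|t|$,
$$|V(X_\perp,t+is)|^{1+\delta}\,|\psi(t+is)|^2\le C\,w_*(X_\perp)\,e^{-c|t|}.$$
\end{lem}

\begin{proof}
By symmetry, we take $t>0$. Let $\omega=\sqrt{-\lambda}$. Iteration of the Volterra equation
$$y(\zeta)=1+\int_0^\infty\frac{1-e^{-2\omega u}}{2\omega}\,v_0(\zeta+u)y(\zeta+u)\,du$$
gives the Jost solution $e^{-\omega\zeta}y(\zeta)$ in the right half of $C_{\epsilon,0}$. Hence, uniformly in this sector,
\begin{equation}\label{jost}
\psi(\zeta)=c_+e^{-\omega\zeta}(1+o(1))\quad\text{as }\re\zeta\to+\infty,\qquad c_+\ne0.
\end{equation}

Let $G=\{1/8<\re\zeta<2,\ |\im\zeta|<\epsilon\re\zeta\}$. For large $t$, the function $f(\zeta)=V(X_\perp,t\zeta)/\sup|V|$ is holomorphic in $G$ and $|f|\le1$; the supremum includes the complex values of $x_3$. For $a\in\{1/2,1\}$ put $I_a=[a/2,a]$. By \eqref{jost},
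$$\|f\|_{L^1(I_a)}\le Cw_*(X_\perp)e^{2a\omega t}.$$
Cauchy's estimates bound all derivatives of $f$ on $I_a$. The Gagliardo--Nirenberg inequality therefore gives $\sup_{I_a}|f|\le C_n\|f\|_{L^1(I_a)}^{n/(n+1)}$ for every $n\ge1$. Let $h_a$ be the harmonic measure of $I_a$ in $G\setminus I_a$, extended by $1$ on $I_a$. It is continuous and positive in $G$. By the two-constants theorem,
$$|f(\zeta)|\le C_n\|f\|_{L^1(I_a)}^{h_a(\zeta)n/(n+1)},\qquad\zeta\in G.$$
Since $h_1(1)=1$, we can choose $n$ large, $\tau_0$ small and $m\ge1$ such that, for $|\zeta-1|\le\tau_0$,
$$|f(\zeta)|^{1+\delta/2}\le Cw_*e^{2\omega t},\qquad|f(\zeta)|^m\le Cw_*e^{\omega t}.$$
Raise these inequalities to the powers $1-\delta/(2m)$ and $\delta/(2m)$, and multiply them. As $|f|\le1$, we get $|f(\zeta)|^{1+\delta}\le Cw_*e^{(2-\delta/(2m))\omega t}$. It remains to take $\zeta=1+is/t$ and to use \eqref{jost}.
\end{proof}

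From now on we fix $\delta$ with $(1-\delta)\delta_\perp>2$, we define $g$ with the above $R_1$, and we take $\te=i\tau$ with $0<\tau\le\tau_0$ small. Let $\beta_\te u=u\otimes\psi_\te$ for $u\in\cH_q$. Then $P_\te=\beta_\te\beta_{\bar\te}^*$ and $\beta_{\bar\te}^*\beta_\te=I$. Put $Q_\te=I-P_\te$, let $\hat H_\te=Q_\te H_\te Q_\te$ act on $\Ran Q_\te$, and set
$$\cR_\te(z)=(\hat H_\te-z)^{-1}Q_\te .$$
For the undistorted objects we write $\beta,Q,\hat H,\cR$. The operator $\cR_\te(z)$ exists near any sufficiently negative real number. By the analytic Fredholm theorem, it is meromorphic in $\{\im z>0\}$ and near $E$, with principal parts of finite rank. We take $r_0$ so small that it has no pole in $0<|\eta|\le r_0$.

Since $\beta_{\bar\te}^*V_\te\beta_\te=T$ by Cauchy's theorem, the Schur complement of $\hat H_\te-z$ in $H_\te-z$ is $M(\eta)-\eta$, where
\begin{equation}\label{M}
M(\eta)=T-\beta_{\bar\te}^*V_\te\cR_\te(z)V_\te\beta_\te .
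\end{equation}
Thus the $\eta_k$ are the characteristic values of $M(\eta)-\eta$ in $0<|\eta|<r_0$, with the same multiplicities.

Let $S=T_*^{1/2}$. The elements of $\cH_q$ are real analytic and $w_*>0$ on a set of positive measure. So $S$ is injective and has dense range. Since $\||V|^{1/2}\beta u\|=\|Su\|$, we have $|V|^{1/2}\beta=\cU S$ for an isometry $\cU$. Put
$$J=\cU^*\sgn(V)\,\cU,\qquad\Gamma=|V|^{1/2}\sgn(V)\,\cU .$$
Then
\begin{equation}\label{ids}
T=SJS,\qquad V\beta=\Gamma S,\qquad\beta^*\Gamma=SJ.
\end{equation}
The functions in $\Ran\cU$ vanish where $V$ does, so $\Gamma$ is injective.

\begin{prop}\label{red}
We have
$$M(\eta)=SB(\eta)S,\qquad B(\eta)=\eta^{-1}LL^*+B_1(\eta),$$
where $L:\C^l\to\cH_q$ is linear, $l\in\N$, and:
\begin{itemize}
\item[(i)] there is a selfadjoint $B_\circ$ with $B_\circ-J\in\gS_2$, such that $B_1(\eta)-B_\circ$ is holomorphic near $\{|\eta|\le r_0\}$ with values in $\gS_1$;
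\item[(ii)] if $\im\eta>0$, then $\im B(\eta)\le\im B_1(\eta)\le0$, and $B(\eta)$ is injective.
\end{itemize}
\end{prop}

\begin{proof}
The weight $\rho=\langle X_\perp\rangle^{-(1-\delta)\delta_\perp/2}\langle x_3\rangle^{-1}$ belongs to $L^2(\R^3)$, and $\rho^{-2}|V_\te|^2\le C\langle x_3\rangle^2|V_\te|^{1+\delta}$. There is no distortion for $|x_3|\le R_1$, and Lemma \ref{key} applies for $|x_3|\ge R_1$. Hence
$$\int_\R\rho^{-2}|V_\te\psi_\te|^2dx_3\le Cw_*(X_\perp).$$
So $\|\rho^{-1}V_\te\beta_\te u\|\le C\|Su\|$, that is, $V_\te\beta_\te=\rho\Gamma_\te S$ with $\Gamma_\te$ bounded. The same holds for $\bar\te$. Therefore $M=SBS$ with
$$B(\eta)=J-\Gamma_{\bar\te}^*\,\rho\cR_\te(z)\rho\,\Gamma_\te .$$

Let $z_\circ$ be real and sufficiently negative. For $z$ near $z_\circ$, the right side of \eqref{M} is holomorphic in $\te$ and constant for real $\te$. It is thus equal to its value at $\te=0$. By continuation in $z$, and because $S$ has dense range,
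\begin{equation}\label{phys}
B(\eta)=J-\Gamma^*\cR(z)\Gamma\qquad\text{if $\im z>0$ or $z=z_\circ$.}
\end{equation}
Put $B_\circ=J-\Gamma^*\cR(z_\circ)\Gamma$. We have $0\le\cR(z_\circ)\le(H-z_\circ)^{-1}$. The non-negative operator $|V|^{1/2}(H-z_\circ)^{-1}|V|^{1/2}$ has the same non-zero eigenvalues as $|V|(H-z_\circ)^{-1}\in\gS_2$. Hence $B_\circ-J\in\gS_2$. Moreover,
$$B(\eta)-B_\circ=(z_\circ-z)\,\Gamma_{\bar\te}^*\,\big(\rho\cR_\te(z)\big)\big(\rho\cR_{\bar\te}(z_\circ)\big)^*\,\Gamma_\te$$
is meromorphic with values in $\gS_1$, by \eqref{HS}.

Let $\mathsf E$ be the spectral measure of $\hat H$. By \eqref{phys}, $\|B(is)\|=O(1/s)$ as $s\downarrow0$. So the pole at $0$ is at most simple, and its residue is $\Gamma^*\mathsf E(\{E\})Q\Gamma$. This residue is non-negative and has finite rank, so it can be written $LL^*$. Then
$$B_1(\eta)=J-\int_{t\ne E}(t-z)^{-1}\,\Gamma^*d\mathsf E(t)Q\Gamma,\qquad\im\eta>0,$$
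which gives the inequalities in (ii). Finally, suppose $B(\eta)u=0$ with $\im\eta>0$. Then $0=\im\langle B(\eta)u,u\rangle=-\im\eta\,\|\cR(z)\Gamma u\|^2$, so $Q\Gamma u=0$. Now \eqref{phys} gives $Ju=0$, and \eqref{ids} gives $\beta^*\Gamma u=0$. Thus $\Gamma u=0$ and $u=0$.
\end{proof}

In particular $\im z_k\le0$. We next pass to a linear eigenvalue problem. Linearization is a classical device (see \cite{GKL,Ma}); we prove the version that we need.

\begin{lem}\label{lin}
Let $\mathcal M(\eta)=\sum_{n\ge0}\mathcal M_n\eta^n$ be holomorphic near $\{|\eta|\le r_1\}$, with values in the compact operators on a Hilbert space $\cH$. Suppose that $\cF(\eta)=\mathcal M(\eta)-\eta$ is invertible for $|\eta|=r_1$. Then there are a Hilbert space $\cK$, a compact operator $Z$ on $\cK$ with $\|Z\|\le r_1$, and a Fredholm operator $\alpha:\cK\to\cH$ such that:
\begin{itemize}
\item[(i)] the non-zero eigenvalues of $Z$ are the characteristic values of $\cF$ in $0<|\eta|<r_1$, with the same multiplicities, and $Z$ is injective if $\mathcal M_0$ is;
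\item[(ii)] $\|(Z-\eta)^{-1}\|\le C(1+\|\cF(\eta)^{-1}\|)$ if $0<|\eta|\le r_1/2$ and $\cF(\eta)$ is invertible;
\item[(iii)] $\mathcal M_0\alpha=\gamma Z$, where $\gamma=\alpha-\sum_{n\ge1}\mathcal M_n\alpha Z^{n-1}$ is a compact perturbation of $\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
In $L^2(\{|\zeta|=r_1\};\cH)$, let $\Pi_-$ be the orthogonal projection onto the series $f=\sum_{n\ge0}u_n\zeta^{-n-1}$. Its kernel is the Hardy space of the disc. Define
$$\cK=\{f\in\Ran\Pi_-;\ \Pi_-(\cF f)=0\},\qquad\alpha f=u_0,\qquad Zf=\Pi_-(\zeta f)=\zeta f-\alpha f.$$
Then $Z\cK\subset\cK$, $\|Z\|\le r_1$ and $u_n=\alpha Z^nf$. The vanishing of the coefficient of $\zeta^{-1}$ in $\cF f$ is the identity (iii).

Since $\zeta\cF^{-1}+I=\mathcal M\cF^{-1}$, we have $Zf=\Pi_-\big(\mathcal M\cF^{-1}(I-\Pi_-)\cF f\big)$ on $\cK$. The function $\mathcal M\cF^{-1}$ is continuous on the circle and has compact values. It is therefore a uniform limit of trigonometric polynomials with finite-rank coefficients, and $Z$ is compact. From $r_1\|f\|\le C\|\alpha f\|+\|Zf\|$, we see that $\alpha$ has closed range and finite-dimensional kernel. For $u\in\cH$, the function $f_u=-\Pi_-(\cF^{-1}u)$ belongs to $\cK$, and
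$$\alpha f_u=u-\frac1{2i\pi}\oint\mathcal M(\zeta)\cF(\zeta)^{-1}u\,\frac{d\zeta}\zeta .$$
The last term is a compact operator applied to $u$. So $\Ran\alpha$ has finite codimension.

The equation $(Z-\eta)f=f_1$ reads $(\zeta-\eta)f=f_1+\alpha f$. Hence $Z$ has no eigenvalue with $|\eta|\ge r_1$. For $|\eta|<r_1$, its root vectors are exactly the finite sums $\sum_{j\ge1}v_j(\zeta-\eta)^{-j}$ which belong to $\cK$. In particular $\ker Z=\zeta^{-1}\ker\mathcal M_0$. This proves (i). If $\cF(\eta)$ is invertible, the solution in $\cK$ is
$$f=(\zeta-\eta)^{-1}\big(f_1-\cF(\eta)^{-1}(\cF f_1)(\eta)\big),$$
where $(\cF f_1)(\eta)$ is the value at $\eta$ of the Hardy function $\cF f_1$. This gives (ii).
\end{proof}

\section{Optimal upper bound near $2bq+\lambda$}\label{s4}

In this section, we prove Theorem \ref{T1}. For a compact operator $X$, let $s_j(X)$ be its singular values and $n(s,X)=n_+(s,|X|)$. Splitting both factors $S$ at the spectral value $\sqrt s$, we obtain
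\begin{equation}\label{split}
n(s\|Y\|,SYS)\le2n_+(s,T_*)\qquad\text{for bounded }Y\neq0.
\end{equation}
To remove the pole of $M$, we introduce on $\cH_q\oplus\C^l$ the holomorphic family
$$\widetilde M(\eta)=\begin{pmatrix}SB_1(\eta)S&SL\\L^*S&0\end{pmatrix}.$$
The Schur complement of the lower right block of $\widetilde M(\eta)-\eta$ is $M(\eta)-\eta$. So these two families have the same non-zero characteristic values. By Proposition \ref{red}, $\im\widetilde M(ir)\le0$ for $0<r\le r_0$.

\begin{proof}[Proof of \eqref{upper}]
Apply Lemma \ref{lin} to $\widetilde M$, with $r_1=r_0$. The non-zero eigenvalues of $Z$ are the $\eta_k$. As $\|(\widetilde M(ir)-ir)^{-1}\|\le1/r$, we have $\|(Z-ir)^{-1}\|\le C/r$ for $0<r\le r_0/2$. Since $\gamma$ is Fredholm, the identity $\gamma Z=\widetilde M(0)\alpha$ and \eqref{split} give constants $\nu_0,d_0$ such that
\begin{equation}\label{sv}
n(s,Z)\le2n_+(s,\nu_0T_*)+d_0,\qquad s>0.
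\end{equation}

Consider the compact operator $G_r=Z(Z-ir)^{-1}=I+ir(Z-ir)^{-1}$. Its two expressions show that
$$s_j(G_r)\le C_0\min\big(1,s_j(Z)/r\big),$$
with $C_0\ge1$ independent of $r$. If $|\eta_k|>r$, the eigenvalue $\eta_k/(\eta_k-ir)$ of $G_r$ has modulus at least $1/2$. Let $\Lambda>1$, $N=N(r)$ and $n=n(r/\Lambda,Z)$. If $N>n$, Weyl's inequality \cite[Chapter II]{GK} yields
$$2^{-N}\le\prod_{j\le N}s_j(G_r)\le C_0^N\Lambda^{-(N-n)}.$$
In all cases, $(N-n)\ln\Lambda\le N\ln(2C_0)$. For $\Lambda$ large this implies $N\le(1+\ep/4)n$. By \eqref{sv},
$$N(r)\le(2+\ep/2)\,n_+(r,\Lambda\nu_0T_*)+C,\qquad0<r<r_0,$$
where $C$ also accounts for the range $r>r_0/2$. Since $T_*$ has infinite rank, $n_+(r_0,\nu T_*)\to\infty$ as $\nu\to\infty$. So $C$ is absorbed by taking $\nu\ge\Lambda\nu_0$ large.
\end{proof}

The lower bound, and later the Breit--Wigner formula, rest on a factorization of
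$$D(\eta)=\det\big(I-M(\eta)/\eta\big)=\det\big(I-\widetilde M(\eta)/\eta\big).$$
These determinants exist because $S\in\gS_2$ by \eqref{raikov}.

\begin{lem}\label{fact}
There are $m_0\in\Z$ and a function $h_0$ holomorphic in $|\eta|<r_0$ such that
$$D(\eta)=\eta^{m_0}e^{h_0(\eta)}\prod_k(1-\eta_k/\eta),\qquad0<|\eta|<r_0.$$
\end{lem}

\begin{proof}
The product converges since $N(r)=O(r^{-p})$ and $p<1$. The quotient of $D$ by this product is holomorphic and has no zero in the punctured disc. By Laurent's theorem it equals $\eta^{m_0}e^{h_0(\eta)+h_1(1/\eta)}$, with $h_1$ entire and $h_1(0)=0$. By \eqref{raikov} and \eqref{split}, $s_j(\widetilde M(\eta))\le Cj^{-1/p}$ uniformly in $\eta$. Hence $\ln|D(\eta)|\le C|\eta|^{-p}$. The entire function $e^{h_1(\zeta)}\prod(1-\eta_k\zeta)$ thus has order at most $p<1$, and Hadamard's theorem gives $h_1=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
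Write $Y=\widetilde M(ir)$. Since $\im Y\le0$,
$$|D(ir)|^2=\det\big(I-2r^{-1}\im Y+r^{-2}Y^*Y\big)\ge\det\big(I+r^{-2}Y^*Y\big)\ge2^{n(r,Y)}.$$
Up to an operator of bounded rank, $Y$ equals $T+S(B_1(ir)-J)S$. As $r\to0$, $B_1(ir)-J$ converges in norm to a compact operator. Approximating this limit by finite-rank operators and using \eqref{split}, we get $n(r,S(B_1(ir)-J)S)=o(r^{-p})$. So the hypothesis on $T$ gives $n(r,Y)\ge n(2r,T)-o(r^{-p})\ge cr^{-p}$. By Lemma \ref{fact}, for small $r$,
$$\int_0^\infty\frac{N(t)}{r+t}\,dt=\sum_k\ln\Big(1+\frac{|\eta_k|}r\Big)\ge c'r^{-p}.$$
As $N(t)\le Ct^{-p}$, the ranges $t<r/\Lambda$ and $t>\Lambda r$ contribute at most $C(\Lambda^{p-1}+\Lambda^{-p})r^{-p}$. The remaining range contributes at most $N(r/\Lambda)\ln(1+\Lambda)$. Fixing $\Lambda$ large gives the lower bound.
\end{proof}

\section{Asymptotics of the resonances near $2bq+\lambda$}\label{s5}

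In this section, we prove Theorem \ref{T2} and its corollary. We reduce the problem to an operator $(I+X)A$ with $A$ positive and $X$ compact. Such operators go back to Keldysh, and their counting functions were compared with that of $A$ by Markus and Matsaev (see \cite{GK,Ma}). To compare individual eigenvalues, we apply to logarithms the following inequality of Kahan \cite{Ka}. If $Y_0$ is a Hermitian matrix, $Y$ is any matrix of the same size, and their eigenvalues are ordered by decreasing real part, then
\begin{equation}\label{kahan}
\sum_k|\lambda_k(Y)-\lambda_k(Y_0)|^2\le2\|Y-Y_0\|_2^2.
\end{equation}

\begin{lem}\label{keld}
Let $A\ge0$ be compact and injective on an infinite-dimensional Hilbert space, with eigenvalues $\sigma_1\ge\sigma_2\ge\dots$. Let $X\in\gS_2$ be such that $\im X\in\gS_1$ and $I+X$ is invertible. Then $(I+X)A$ has infinitely many non-zero eigenvalues $\lambda_k$. If they are repeated with multiplicity and ordered by decreasing modulus, then
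$$\sum_k|\lambda_k/\sigma_k-1|^2<\infty,\qquad\sum_k|\im\lambda_k|/|\lambda_k|<\infty.$$
\end{lem}

\begin{proof}
The $\lambda_k$ are also the non-zero eigenvalues of $Y=A^{1/2}(I+X)A^{1/2}$. Choose $\varphi\in[\pi/2,\pi]$ such that the ray $\Sigma=e^{i\varphi}(0,\infty)$ contains none of them. Let $\log$ be the branch cut along $\Sigma$ which is real on $(0,\infty)$. For $\eta\in\Sigma$, the operator
$$\Delta(\eta)=I+XA(A-\eta)^{-1}=\big((I+X)A-\eta\big)(A-\eta)^{-1}$$
is invertible, and it tends to $I$ as $\eta\to\infty$. As $\eta\to0$, it tends to $I+X$ in norm, because $X$ is compact and $A(A-\bar\eta)^{-1}\to I$ strongly. Hence $\Delta^{-1}$ is bounded on $\Sigma$.

Let $(e_j)$ be an orthonormal basis with $Ae_j=\sigma_je_j$. Let $A_n,X_n,Y_n$ be the compressions of $A,X,Y$ to the span of $e_1,\dots,e_n$, and put $\Delta_n=I+X_nA_n(A_n-\eta)^{-1}$. When extended by zero, $X_n$ tends to $X$ in norm. So for large $n$ the matrix $I+X_n$ is invertible, and $\|\Delta_n^{-1}\|\le C$ on $\Sigma$ with $C$ independent of $n$. With $f_\eta=A_n^{1/2}(A_n-\eta)^{-1}$, the resolvent identity gives
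\begin{equation}\label{log}
\log Y_n-\log A_n=\int_\Sigma\big((Y_n-\eta)^{-1}-(A_n-\eta)^{-1}\big)d\eta=-\int_\Sigma f_\eta\Delta_n^{-1}X_nf_\eta\,d\eta .
\end{equation}
The matrix $f_\eta$ is diagonal, and $|\sigma_j-\eta|^2\ge(\sigma_j+|\eta|)^2/2$ on $\Sigma$. Therefore
\begin{equation}\label{sq}
\int_\Sigma f_\eta^*f_\eta\,|d\eta|=\int_\Sigma f_\eta f_\eta^*\,|d\eta|\le2I.
\end{equation}
For a unit vector $v$, the Cauchy--Schwarz inequality now gives
$$|\langle(\log Y_n-\log A_n)e_j,v\rangle|\le C\|X_ne_j\|\int_\Sigma\|f_\eta e_j\|\,\|f_\eta^*v\|\,|d\eta|\le2C\|X_ne_j\|.$$
Thus $\|\log Y_n-\log A_n\|_2\le2C\|X\|_2$. Order the eigenvalues of $Y_n$ by decreasing modulus. By \eqref{kahan},
$$\sum_{k\le n}|\log\lambda_k(Y_n)-\ln\sigma_k|^2\le8C^2\|X\|_2^2.$$
In particular $|\lambda_k(Y_n)|\ge c\sigma_k$ uniformly in $n$. Since $Y_n\to Y$ in norm, the non-zero eigenvalues converge with their multiplicities. So there are infinitely many $\lambda_k$, and Fatou's lemma gives $\sum|\log\lambda_k-\ln\sigma_k|^2<\infty$. This is the first estimate.

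For the second one, suppose first that $X\in\gS_1$. Write $X_n=y_1^*y_2$ with $\|y_j\|_2^2\le\|X\|_1$. Then
$$\Delta_n^{-1}X_n=y_1^*\big(I-y_2A_n(A_n-\eta)^{-1}\Delta_n^{-1}y_1^*\big)y_2,$$
and the middle factor is uniformly bounded. By \eqref{log} and \eqref{sq},
$$\|\log Y_n-\log A_n\|_1\le C'\int_\Sigma\|y_1f_\eta^*\|_2\,\|y_2f_\eta\|_2\,|d\eta|\le2C'\|X\|_1.$$
In an orthonormal basis which triangularizes $Y_n$, the diagonal entries of $\im\log Y_n$ are the numbers $\arg\lambda_k(Y_n)$. Hence $\sum_k|\arg\lambda_k(Y_n)|\le2C'\|X\|_1$, and we pass to the limit as before.

In general, put $X'=\max(\re X,-1/2)$, so that $X-X'\in\gS_1$. Let $A'=A^{1/2}(I+X')A^{1/2}$. By polar decomposition, $(I+X')^{1/2}A^{1/2}=U(A')^{1/2}$ with $U$ unitary. Then $Y=(A')^{1/2}(I+X'')(A')^{1/2}$, where
$$I+X''=U^*(I+X')^{-1/2}(I+X)(I+X')^{-1/2}U$$
is invertible and $X''\in\gS_1$. The previous case applies.
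\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Replacing $B(\eta)$ by $-B(-\bar\eta)^*$ preserves the properties listed in Proposition \ref{red}, and changes $J,T,\eta_k$ into $-J,-T,-\bar\eta_k$. So we may assume $({\bf P}_+)$.

\smallskip
\emph{Step 1: inversion of $B$.} The operator $T-cT_*=S(J-c)S$ has finitely many negative eigenvalues, and $S$ has dense range. Hence the negative spectral subspace of $J-c$ is finite-dimensional. So $J_+=\max(J,c)$ equals $J+F_1$, with $F_1\ge0$ of finite rank. After a selfadjoint finite-rank modification of $B_\circ$, we may also assume $B_\circ\ge c/2$.

Thus $B(\eta)$ is Fredholm of index $0$. By Proposition \ref{red}(ii), it is invertible for $\im\eta>0$. By the meromorphic Fredholm theorem, $B^{-1}$ is meromorphic near $0$, with principal part of finite rank. Moreover $\im B(\eta)^{-1}\ge0$ for $\im\eta>0$. If a scalar function has a pole at $0$ and a non-negative imaginary part in an upper half-disc, the pole is simple and the residue is negative. Applying this to $\langle B^{-1}u,u\rangle$, we find
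$$B(\eta)^{-1}=G(\eta)-\eta^{-1}F_2,$$
with $F_2\ge0$ of finite rank and $G$ holomorphic near a disc $\{|\eta|\le r_1\}$. We choose $r_1<r_0$ different from all $|\eta_k|$. Since $B^{-1}-B_\circ^{-1}=B^{-1}(B_\circ-B)B_\circ^{-1}$, the function $G-B_\circ^{-1}$ is holomorphic in $\gS_1$. Put
$$A=J_+^{1/2}(S^2+F_2)J_+^{1/2},\quad K(\eta)=J_+^{1/2}G(\eta)J_+^{1/2}-I,\quad K_\circ=J_+^{1/2}B_\circ^{-1}J_+^{1/2}-I.$$
Then $A\ge0$ is compact and injective, $K_\circ\in\gS_2$ is selfadjoint, and $K-K_\circ$ is holomorphic in $\gS_1$. We have $D(\eta)=\det(I-\eta^{-1}B(\eta)S^2)$ and
$$I-\eta^{-1}B(\eta)S^2=-\eta^{-1}B(\eta)J_+^{-1/2}\big(A-\eta K(\eta)-\eta\big)J_+^{-1/2}.$$
So the $\eta_k$ with $|\eta_k|<r_1$ are the non-zero characteristic values of $A-\eta K(\eta)-\eta$.

The operator $J_+^{1/2}S^2J_+^{1/2}$ has the same eigenvalues as $SJ_+S=T+SF_1S$. By the min-max principle, the sequence $(\mu_k)$ is infinite and the eigenvalues $\sigma_k$ of $A$ satisfy
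\begin{equation}\label{inter}
\mu_k\le\sigma_k\le\mu_{k-d_1}\quad\text{for }k>d_1:=\operatorname{rank}F_1+\operatorname{rank}F_2.
\end{equation}

\emph{Step 2: reduction to Lemma \ref{keld}.} Apply Lemma \ref{lin} to $\mathcal M(\eta)=A-\eta K(\eta)$. We obtain an injective $Z$ and Fredholm operators $\alpha,\gamma$ of the same index, with
\begin{equation}\label{int}
A\alpha=\gamma Z,\qquad\gamma-(I+K_\circ)\alpha\in\gS_1.
\end{equation}
We make $\alpha$ and $\gamma$ invertible by adding finite-dimensional spaces. Let $\pi$ be the orthogonal projection of $\cK$ onto $\ker\gamma$. Put
$$\cH'=\cH_q\oplus\ker\gamma,\qquad A_1=A\oplus I,\qquad\alpha_1f=(\alpha f,\pi Zf),\qquad\gamma_1f=(\gamma f,\pi f).$$
Then $A_1\alpha_1=\gamma_1Z$. The operators $\gamma_1$ and $Z$ are injective, hence so is $\alpha_1$. As $\alpha_1$ and $\gamma_1$ have the same index, their ranges have the same finite codimension $n$.

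Choose a linear map $y:\C^n\to\cH'$ such that $y$ induces an isomorphism onto $\cH'/\Ran\alpha_1$, and $A_1y$ induces an isomorphism onto $\cH'/\Ran\gamma_1$. Each condition can be met separately, the second because $A_1$ has dense range. On a complex line joining a solution of the first to a solution of the second, each condition is the non-vanishing of a non-zero polynomial. So both can be met at once.

The operators $\alpha_2(f,v)=\alpha_1f+yv$ and $\gamma_2(f,v)=\gamma_1f+A_1yv$ are isomorphisms from $\cK\oplus\C^n$ onto $\cH'$. They satisfy $A_1\alpha_2=\gamma_2(Z\oplus I)$, so
$$\alpha_2(Z\oplus I)\alpha_2^{-1}=(I+X)A_1,\qquad I+X:=\alpha_2\gamma_2^{-1}.$$
By \eqref{int}, $(I+X)^{-1}-I-(K_\circ\oplus0)\in\gS_1$. Hence $X\in\gS_2$ and $\im X\in\gS_1$, and Lemma \ref{keld} applies. Up to finitely many terms, the eigenvalues of $Z\oplus I$ are the $\eta_k$, and those of $A_1$ are the $\sigma_k$. Therefore, for some $m\in\Z$,
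\begin{equation}\label{final}
\sum_{k>|m|}|\eta_k/\sigma_{k+m}-1|^2<\infty,\qquad\sum_k|\im\eta_k|/|\eta_k|<\infty.
\end{equation}
With \eqref{inter}, this proves (i) and (ii), for $a_k=\sigma_{k+m}$ and $d=d_1+|m|$.

\smallskip
\emph{Step 3: proof of (iii).} Let $V\ge0$ and consider the potential $\varkappa V$. The isometry $\cU$ does not depend on $\varkappa$, and $J=\sgn(\varkappa)I$. After the above reflection if $\varkappa<0$, we can take $J_+=I$ and $F_1=0$. If moreover $F_2=0$, then $\sigma_k=|\varkappa|\mu_k$ and (iii) follows from \eqref{final}. So it suffices to show that $B(is)^{-1}$ is bounded as $s\downarrow0$.

Let $\mathcal T(s)=V^{1/2}Q(H_0-E-is)^{-1}V^{1/2}$. By \eqref{phys} and the resolvent identity in $\Ran Q$,
$$\sgn(\varkappa)B(is)=\cU^*\big(I+\varkappa\mathcal T(s)\big)^{-1}\cU .$$
The compact operator $\mathcal T(s)$ has a norm limit $\mathcal T(0)$. Indeed, the contribution of the Landau levels $j\ge q$ is holomorphic at $E$. For $j<q$, we use the norm convergence of $\langle x_3\rangle^{-a}(H_{0,\parallel}-t-is)^{-1}\langle x_3\rangle^{-a}$ for $t>0$ and $a>1/2$ (see \cite[Section 2.2]{ABBFR}). Put $\Pi_0=I-\cU\cU^*$. By compactness, $I+\varkappa\Pi_0\mathcal T(0)\Pi_0$ is invertible for $\varkappa$ outside a set with no finite accumulation point; this is the analogue of the generic condition of \cite{BBR2}. For such $\varkappa$ and small $s$, the operator $\sgn(\varkappa)B(is)^{-1}$ is the Schur complement of the $\Pi_0$ block of $I+\varkappa\mathcal T(s)$. It is therefore bounded.
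\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $k=N(r)$, so that $|\eta_{k+1}|\le r<|\eta_k|$. For small $r$, Theorem \ref{T2}(i) gives $\mu_{k-d}>(1-\ep)r$ and $\mu_{k+1+d}\le(1+\ep)r$. This is \eqref{count}.

Let $\mu_k^*$ be the eigenvalues of $T_*$. Under the hypothesis on $w_*$, Filonov and Pushnitski \cite[Section 3]{FP} proved that $(k!\mu_k^*)^{1/k}\to\frac b2\Cp(\mathcal O)^2$. This limit is unaffected by constant factors and by fixed shifts of the index. By $({\bf P}_\pm)$, we have $c\mu_{k+n}^*\le\mu_k\le\mu_k^*$ for some $n$. So \eqref{cap} follows from Theorem \ref{T2}(i). Put $C_1=1+\ln(\frac b2\Cp(\mathcal O)^2)$. By Stirling's formula, $k=N(r)$ satisfies $\ell=k(\ln k-C_1+o(1))$. Hence $\ln k=\ln\ell-\ln\ln\ell+o(1)$, and substituting this back gives \eqref{three}.
\end{proof}

We end the section with the criterion for $({\bf P}_\pm)$ announced in Section \ref{s2}. Its proof adapts the argument given for $q=0$ by Pushnitski and Rozenblum \cite[Section 2.1]{PR}.

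\begin{lem}\label{sign}
Let $\mathcal C\subset\R^2$ be compact and let $\chi\in C_0^\infty(\R^2)$ equal $1$ near $\mathcal C$. Suppose that, for some $c>0$, we have $\pm w\ge cw_*$ outside $\mathcal C$ and $w_*\ge c$ on $\operatorname{supp}\nabla\chi$. Then $({\bf P}_\pm)$ holds.
\end{lem}

\begin{proof}
Let $\zeta=x_1+ix_2$. For $u\in\cH_q$, the function $f=e^{b|\zeta|^2/4}u$ satisfies $\bar\partial^{q+1}f=0$. So $\chi f$ is the convolution of $[\bar\partial^{q+1},\chi]f$ with the fundamental solution $\bar\zeta^q/(\pi q!\zeta)$. Integrating by parts, we see that $u|_{\mathcal C}$ is obtained from $u|_{\operatorname{supp}\nabla\chi}$ by an integral operator with bounded kernel. This operator is compact. Hence, for any $\ep>0$, we have $\int_{\mathcal C}w_*|u|^2\le\ep\int w_*|u|^2$ on a subspace of finite codimension. On this subspace, $\pm\int w|u|^2\ge(c-(1+c)\ep)\int w_*|u|^2$, and we take $\ep$ small.
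\end{proof}

\section{Resonances and the spectral shift function}\label{s6}

In this section, we prove Theorem \ref{T3}. As in \cite{BBR1,Kh}, the formula comes from a factorized determinant; the gain is that Lemma \ref{fact} holds in a whole punctured disc. By Krein's trace formula, in the sense of distributions,
\begin{equation}\label{krein}
\xi'(\mu)=-\frac1\pi\im\Theta(\mu+i0),\qquad\Theta(z)=\tr\big((H-z)^{-1}-(H_0-z)^{-1}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
For $\im z>0$, the Schur formula reads
$$(H-z)^{-1}=\cR+(\beta-\cR V\beta)(M-\eta)^{-1}(\beta^*-\beta^*V\cR).$$
We add the traces of the two diagonal blocks of the resolvent difference. Since $M'=-\beta^*V\cR^2V\beta$, we obtain
$$\Theta(z)=\hat\Theta(z)+\tr\big((M-\eta)^{-1}(I-M')+\eta^{-1}\big)=\hat\Theta(z)-\frac{D'(\eta)}{D(\eta)},$$
where $\hat\Theta(z)=\tr(\cR(z)-Q(H_0-z)^{-1})$. As in the proof of \eqref{phys}, analyticity in $\te$ gives
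$$\hat\Theta(z)=\tr\big(\cR_\te(z)-Q_\te(H_{0,\te}-z)^{-1}\big)=-\tr\big(\cR_\te(z)V_\te Q_\te(H_{0,\te}-z)^{-1}\big).$$
The last operator is meromorphic in $\gS_1$, by \eqref{HS} and because $|V_\te|^{1/2}\in L^2(\R^3)$. Its only possible pole in $|z-E|<r_0$ is $E$. Its principal part there is that of the resolvent $\cR_\te$, whose nilpotent terms have zero trace. So the principal part of $\hat\Theta$ is an integer multiple of $1/\eta$. By Lemma \ref{fact},
$$\Theta(z)=\sum_k\Big(\frac1{z_k-z}+\frac1{z-E}\Big)+\frac{m_1}{z-E}-h(z),$$
with $m_1\in\Z$ and $h$ holomorphic in $|z-E|<r_0$. The series converges locally uniformly away from $E$ and the $z_k$, since $\sum|\eta_k|<\infty$. As $\im z_k\le0$, formula \eqref{BW} follows from \eqref{krein}.

If $\mu\in E+rI$ and $z_k\notin E+r\Omega$, then $|\mu-z_k|\ge c(r+|\eta_k|)$. So these resonances contribute at most
$$C\sum_k\frac{|\im\eta_k|}{(r+|\eta_k|)^2}=\frac Cr\sum_k\frac{|\im\eta_k|}{|\eta_k|}\,\frac{r|\eta_k|}{(r+|\eta_k|)^2}.$$
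The last sum is bounded by $\sum_k\min(1,|\eta_k|/r)$, which is $O(r^{-p})$ by Theorem \ref{T1}. Under $({\bf P}_\pm)$ it tends to $0$, by Theorem \ref{T2}(ii) and dominated convergence.
\end{proof}

\end{document}
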